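# Learning from Noisy Rewards under Invariable Bayesian Safety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Invariable Bayesian safety requires that the lottery over arms offered in each round be at least as good as a safe arm, given everything the algorithm has seen. Previous optimal algorithms assume that one pull reveals an arm, and the efficient ones also assume stochastically ordered priors. We remove both assumptions. For $K$ independent arms from any population of priors, the least probability that safe learning fails is $e^{-(I+o(1))K}$. We express $I$ through a one-armed stopping problem and show that a Gittins-like index policy attains it. The policy makes any bandit algorithm safe, at the cost of a constant factor in regret, an additive $O(K)$, and a term $Te^{-(I-o(1))K}$ that is unavoidable under persistent noise. In contrast, when priors may depend on $K$, the optimal utility is NP-hard to approximate within any polynomial factor.

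## 1 Introduction

A system that learns by serving people may be required to treat each of them well. Bahar, Ben-Porat, Leyton-Brown and Tennenholtz [1] formalize this as *invariable Bayesian safety*: in every round, the lottery over arms must have nonnegative posterior expected reward. An arm that looks bad can then be explored only by mixing it with an arm that looks good. Once all arms look bad, learning stops forever.

They solve the problem when rewards are static and the a priori inferior arms are stochastically ordered. They leave open stochastic rewards, general priors, for which they conjecture a Gittins-like index, and finite horizons.

Noise changes the planning problem. With static rewards, exploration consumes a fixed stock of good-looking arms until one positive reward appears. With noise, an arm can cross the safety threshold many times, and it alternately supports exploration and needs support. In this paper we determine how well safe learning can do in this setting, and how to do it.

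### 1.1 Our Contribution

Let $m_t$ be the posterior mean of an arm after $t$ pulls, and let

$$\varphi_\lambda=\inf_{\tau}\ \mathbb E\Big[\prod_{t<\tau}\frac1{(1+\lambda m_t)^+}\Big],\qquad I=-\sup_\lambda\ \mathbb E_{\mathcal D}\log\varphi_\lambda .$$

Here $\tau$ is a bounded stopping time and $\mathcal D$ is the population of arms. We prove three results.

1. **An index theorem (Theorem 1).** For every population, the optimal probability of failure has exponent $I$. The following policy comes arbitrarily close to this exponent: admit the arms one at a time, and mix any good-looking arm with the bad-looking arm of highest index. An arm's index depends on that arm alone.
2. **Optimal regret (Theorem 2).** Safe regret is at most $Te^{-(I-\varepsilon)K}+O(K+R^{\rm free})$, where $R^{\rm free}$ is the optimal unconstrained regret. Under persistent noise, the exponent cannot be improved. For binary rewards with regular priors, $(\log T)/I$ arms is therefore a sharp threshold between polynomial and polylogarithmic regret.
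3. **Hardness (Theorem 3).** Without a fixed population, it is NP-hard to distinguish optimal utility $T/3$ from $2^{-K}T$.

Theorem 1 establishes the index conjecture of [1] at the level of exponents, and extends it to noisy rewards. We do not claim exact optimality at a fixed $K$.

### 1.2 Related Work

The closest works are [1], its later version [3], and *Fiduciary Bandits* [2]. All three assume static rewards. The algorithm of [2] handles general discrete priors in time exponential in $K$, whereas [1, 3] are efficient under a stochastic order. We borrow their two-arm portfolios and their idea of using one good arm to explore all the others.

Other work constrains exploration differently. Safe linear bandits [4] and conservative bandits [5] impose high-probability constraints and explore using a safety margin. Incentivized exploration [6, 7] relies on information that agents lack. Failures of greedy learning are studied in [8], and the benefit of many arms to greedy learning in [9]. Survival bandits [10] concern the ruin of a budget of realized rewards. In our model, unused slack cannot be saved for later.

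Defining an index through a family of stopping problems is due to Gittins [11] and Whittle [12], and multiplicative versions appear in [13, 14]. Our index is a critical risk parameter, like Lundberg's adjustment coefficient in ruin theory and the reciprocal of Aumann–Serrano riskiness [15]. The classical index theorems do not apply here, since each round couples two arms. Our hardness reduction adapts the two-machine job shop construction of Gonzalez and Sahni [16].

## 2 Problem Statement

There are $K$ independent arms $a_1,\dots,a_K$ and a safe arm $a_0$ that pays $0$. Each $a_i$ has a latent parameter with a known prior. Given the parameter, its rewards are i.i.d. with mean $\theta_i\in[-1,1]$. Static rewards are the case in which every reward equals $\theta_i$. We regard each arm's rewards as drawn in advance.

The *state* $X_{i,t}$ consists of the arm's prior and its first $t$ rewards, and has *depth* $t$. We omit $i$ when discussing one arm. Write

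$$m(x)=\mathbb E[\theta\mid x],\qquad m_t=m(X_t),\qquad Pf(x)=\mathbb E[f(X_{t+1})\mid X_t=x].$$

The martingale $m_t$ converges to $\theta$ almost surely. A state is *negative* if $m(x)<0$. During a run, $\mu_i$ denotes the current posterior mean of $a_i$, with $\mu_0=\theta_0=0$.

In each round the algorithm chooses a distribution $\mathbf p$ over the arms, called a portfolio, and Nature draws the arm from it.

**Definition 1 (Safety [1]).** An algorithm is *safe* if $\sum_i\mathbf p(a_i)\mu_i\ge0$ in every round.

Let $M=\max_{0\le i\le K}\theta_i$. The *utility* of an algorithm is its expected total reward in $T$ rounds, and its *regret* $R_T$ is $T\,\mathbb E M$ minus its utility. Let $R_T^{\rm safe}$ and $R_T^{\rm free}$ be the infimal regret of safe algorithms and of all algorithms.

An infinite run *fails* if no arm with $\theta_i>0$ is pulled infinitely often. Let $F_K$ be the infimal failure probability of a safe algorithm.

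A *population* $\mathcal D$ is any distribution over arms, that is, over priors and reward models. The arms $a_1,a_2,\dots$ are drawn independently from $\mathcal D$, and the algorithm is shown the priors of the first $K$. We write $\mathbb E_{\mathcal D}$ for expectation over this draw, and "almost surely" in our theorems refers to it. The symbols $\mathbb E$ and $\Pr$ treat the priors as fixed.

**Example 1.** Each arm is good with probability $2/3$. A good arm pays $3$ or $-1$ with equal probability, and a bad arm always pays $-1$. After $0,1,2,3$ initial losses, the posterior mean is $\frac13,0,-\frac13,-\frac35$.

All arms are bad with probability $(1/3)^K$. An algorithm that never pulls a negative arm fails with probability at least $(1/2)^K$. We will see that $F_K=(3/7+o(1))^K$.

**Persistent Noise.** Only our lower bound on regret uses the following assumption.

**Assumption 1.** (i) For every arm and every $t$, $\Pr(\theta>0\mid X_t)>0$ with probability one. (ii) For every $\varepsilon>0$ there are $N$ and $u\in(0,1]$ such that every arm satisfies
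$$\Pr(m_t\le-u\text{ for all }t\ge N)\ge(1-\varepsilon)\Pr(\theta\le0).$$

It holds, for example, for $\pm1$ rewards whose means have prior densities between $1/H$ and $H$ on $[-1,1]$. Part (i) is clear. For (ii), comparison with the sample mean gives $\mathbb E(\theta-m_N)^2\le1/N$. By the inequalities of Doob and Chebyshev, the left side is then at least $\Pr(\theta\le0)-2uH-8/(Nu^2)$, while $\Pr(\theta\le0)\ge1/H$.

## 3 Our Approach: A One-Armed Stopping Problem for the Infinite Case

### 3.1 An Auxiliary Stopping Problem

For a positive function $f$ on states, let

$$C_\lambda f(x)=\frac{Pf(x)}{(1+\lambda m(x))^+},$$

where division by zero gives $\infty$. For $0<\lambda<\infty$, define

$$\varphi^0_\lambda=1,\qquad \varphi_\lambda^{d+1}=\min\{1,C_\lambda\varphi^d_\lambda\},\qquad \varphi_\lambda=\lim_{d\to\infty}\varphi^d_\lambda .$$

The sequence decreases, and its limit is the stopping value from Section 1.1. For the endpoints, let $\sigma$ be the first $t$ with $m_t<0$, and set

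$$\varphi_0(X_0)=\Pr(\theta\le0),\qquad \varphi_\infty(X_0)=\Pr(m_t=0\text{ for all }t<\sigma).$$

Finally, define

$$I=-\sup_{\lambda\in[0,\infty]}\mathbb E_{\mathcal D}\log\varphi_\lambda(X_0),\qquad I_0=-\mathbb E_{\mathcal D}\log\Pr(\theta\le0).$$

Thus $0\le I\le I_0\le\infty$, and $I_0$ is the failure exponent without safety.

**Proposition 1.** *For any $K$ arms and any $\lambda\in[0,\infty]$, every safe algorithm fails with probability at least $\prod_i\varphi_\lambda(X_{i,0})$.*

The reason is that safety makes the product of the arms' current values a submartingale. The proof is in Appendix A.

In Example 1, a reward of $3$ reveals a good arm, whose value is $0$. Stopping after two or after three losses therefore gives

$$\varphi_\lambda\le\min\Big\{\frac{1/2}{1+\lambda/3},\ \frac{5/12}{(1-\lambda^2/9)^+}\Big\}\le\frac37 .$$

At $\lambda=1/2$ both terms equal $3/7$. Stopping earlier is worse, and each later pull multiplies the value by at least $9/7$. Since $\varphi_0=1/3$ and $\varphi_\infty=0$, we get $I=\log(7/3)$.

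### 3.2 An Optimal Index Policy

Ideally, the index of a negative state is $\sup\{\lambda>0:\varphi_\lambda(x)<1\}$. For static rewards this equals $\Pr(\theta>0)/|m(x)|$, which is the index proposed in the appendix of [1] without its conditional-maximum factor.

We use a finite-depth version, with parameters $n\in\mathbb N$ and $\delta\in(0,1/2)$. Let

$$w(x)=\min\Big\{1,\ \delta+\tfrac1\delta\,\mathbb E[(2\delta-\theta)^+\mid x]\Big\}.$$

**Observation 1.** *From state $x$, the probability that the posterior mean is ever below $\delta$ is at most $w(x)$.*

Indeed, $m_t<\delta$ forces the nonnegative martingale $\mathbb E[(2\delta-\theta)^+\mid X_t]$ above $\delta$, and Doob's inequality applies.

For $\lambda\ge0$, let $\psi_\lambda=w$ at depth $n$ and $\psi_\lambda=\min\{1,C_\lambda\psi_\lambda\}$ at smaller depths. The **index** of a negative state of depth less than $n$ is

$$\nu(x)=\max\{\lambda\ge0:\ C_\lambda\psi_\lambda(x)\le1\}.$$

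By Lemma 1 below, this set is a closed interval. The index can thus be found by backward induction and bisection, at a cost independent of $K$ and $T$.

For $\mu_i\ge0>\mu_j$, let $\mathbf p_{i,j}$ draw $a_j$ with probability $\mu_i/(\mu_i-\mu_j)$ and $a_i$ otherwise. Its expected reward is zero. In the policy below, an admitted arm is *active* until it has been pulled $n$ times, and *retired* afterwards.

> **Policy 1: Safe Index Policy**
>
> For $v=1,\dots,K$:
> 1. Admit $a_v$.
> 2. While some active arm has $\mu_i\ge0$, pick any such $a_i$ and play one round:
>    - If no active arm is negative, play $a_i$.
>    - Otherwise play $\mathbf p_{i,j}$, where $a_j$ is a negative active arm of highest index.

The policy ends within $nK$ rounds. We follow it with an arbitrary unconstrained bandit algorithm $\mathcal B$.

> **Algorithm 1: $\mathsf{SIP}(\mathcal B)$**
>
> Run Policy 1, and then start $\mathcal B$. In each round, let $a_j$ be the arm that $\mathcal B$ requests.
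> 1. If $\mu_j\ge0$, play $a_j$.
> 2. Otherwise, if some $\mu_i\ge\delta$, play $\mathbf p_{i,j}$.
> 3. Otherwise, *give up* and play $a_0$ forever.
>
> Report the reward to $\mathcal B$, and advance it, only when $a_j$ is drawn.

Every portfolio used is safe.

**Theorem 1.** *For every population, almost surely*

$$\lim_{K\to\infty}\frac1K\log F_K=-I .$$

*Moreover, for every $J<I$ there are $n$ and $\delta$ with the following property. Almost surely, for all large $K$ and every $\mathcal B$, $\mathsf{SIP}(\mathcal B)$ gives up with probability at most $e^{-JK}$. If $\mathcal B$ requests every arm infinitely often, the same bound holds for failure.*

**Proof Overview of Theorem 1.** The lower bound follows from Proposition 1. For the upper bound, the product of the values $\psi_\lambda$ is a martingale as long as the policy explores indices of at least $\lambda$. When all indices have fallen to about $\lambda$, the negative arms have value close to $1$. The martingale then bounds the product of $w$ over the retired arms, which in turn bounds the probability of giving up.

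The difficulty is that the highest index rises and falls, so no single $\lambda$ works for the whole run. We choose $\lambda$ in hindsight, separately on different time intervals. A covering argument shows that $o(K)$ intervals suffice on every run, and that only $o(K)$ arms have uncontrolled values at their ends. A union bound over these choices costs $e^{o(K)}$. Appendices B and C give the proof.

## 4 Regret in the Finite Case

**Theorem 2.** *Fix a population.*

*(a) For every $J<I$, with the parameters of Theorem 1, almost surely for all large $K$, all $T$ and all $\mathcal B$,*

$$R_T(\mathsf{SIP}(\mathcal B))\le Te^{-JK}+\frac2\delta R_T(\mathcal B)+2nK .$$

*(b) Suppose that $I<I_0$ or that Assumption 1 holds. For every $J>I$, almost surely for all large $K$ and all $T$,*

$$R_T^{\rm safe}\ge\max\{Te^{-JK},\,R_T^{\rm free}\}.$$

**Corollary 1.** *Consider $\pm1$ rewards with prior densities between $1/H$ and $H$, and let $K=\lceil\kappa\log T\rceil$ with $\kappa>0$. Almost surely, $R_T^{\rm safe}=T^{1-\kappa I+o(1)}$ if $\kappa I<1$, and $R_T^{\rm safe}=O(\log^3T)$ if $\kappa I>1$.*

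Both are proved in Appendix D. One might hope for an efficient algorithm that is nearly optimal on every instance, with no reference to a population. The next theorem, proved in Appendix E, rules this out unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

**Theorem 3.** *Given $K$ independent arms with finitely supported rational priors and rewards in $\{-1,0,1\}$, and $T$ in unary, it is NP-hard to distinguish optimal safe utility at least $T/3$ from optimal safe utility at most $2^{-K}T$.*

## 5 Conclusion and Open Problems

With many independent arms, one stopping problem determines both the cost of invariable safety and a policy that minimizes it. Neither noiseless rewards nor an order on the priors is needed.

We do not quantify the $o(K)$ term, and it would be useful to know when an index policy is within a constant factor of $F_K$. For conclusive feedback with $I=I_0$, we determine the failure exponent but only bound the regret from above. Correlated arms and Markov decision processes also remain open.

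## A Proof of Proposition 1

Let $0<\lambda<\infty$. The recursion gives $P\varphi_\lambda^d\ge(1+\lambda m)\varphi_\lambda^{d+1}$, and hence $P\varphi_\lambda\ge(1+\lambda m)\varphi_\lambda$. Let $\Phi_t$ be the product of $\varphi_\lambda$ over the arms' states after round $t$. By independence and safety,

$$\mathbb E[\Phi_{t+1}\mid\text{history},\mathbf p]\ge\Phi_t\sum_{i=0}^K\mathbf p(a_i)(1+\lambda\mu_i)\ge\Phi_t .$$

So $\Phi_t\in[0,1]$ converges, and $\mathbb E\Phi_\infty\ge\Phi_0$. It suffices to show that $\Phi_\infty=0$ unless the run fails.

Fix a rational $u>0$. Consider the stopping rule that continues while $m>u$, for at most $d$ steps. Letting $d\to\infty$ gives, for $t\ge N$,

$$\varphi_\lambda(X_t)\le\Pr(m_s\le u\text{ for some }s\ge N\mid X_t).$$

By Lévy's zero–one law, the right side converges to the indicator of its event. On $\{\theta>u\}$ this indicator vanishes for large $N$. Hence $\varphi_\lambda(X_t)\to0$ on $\{\theta>0\}$, as required.

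For $\lambda=0$, the run fails whenever all $\theta_i\le0$. For $\lambda=\infty$, suppose that every arm's posterior mean stays at zero until it first becomes negative. A safe algorithm cannot pull a negative arm while no arm is positive, so by induction no arm ever becomes positive. An arm pulled infinitely often then has $\theta=0$. ∎

## B Statements for Theorem 1

**Lemma 1.** *Let $0\le\lambda<\lambda'\le\Lambda$ and $\alpha=\delta(1+\Lambda)^{-n}$.*

1. *$\alpha\le\psi_\lambda\le1$.*
2. *If $\lambda>0$, then $C_\lambda\psi_\lambda\le(C_{\lambda'}\psi_{\lambda'})^{\lambda/\lambda'}$ and $\psi_\lambda\le\psi_{\lambda'}^{\lambda/\lambda'}$.*
3. *If $\lambda'-\lambda\le h<\alpha$, then $\psi_{\lambda'}\le(1-h/\alpha)^{-n}\psi_\lambda$.*
4. *For negative $x$ of depth less than $n$, the set $\{\lambda\ge0:C_\lambda\psi_\lambda(x)\le1\}$ is an interval $[0,\nu(x)]$ with $\nu(x)\le1/|m(x)|$.*

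*Proof.* Parts 1–3 use backward induction on the depth. Part 1 follows from $w\ge\delta$ and $m\le1$.

For part 2, let $\rho=\lambda/\lambda'$. At depth $n$ we have $w\le w^\rho$. At smaller depths, Jensen's inequality gives $P\psi_\lambda\le(P\psi_{\lambda'})^\rho$. Concavity gives $(1+\lambda'm)^\rho\le1+\lambda m$ when $1+\lambda'm>0$. Otherwise $C_{\lambda'}\psi_{\lambda'}=\infty$ and there is nothing to prove.

For part 3, we prove the bound with exponent $-(n-d)$ at depth $d$. It is trivial if $C_\lambda\psi_\lambda(x)>1$. Otherwise $1+\lambda m\ge P\psi_\lambda\ge\alpha$, so $1+\lambda'm\ge(1-h/\alpha)(1+\lambda m)$. Therefore

$$C_{\lambda'}\psi_{\lambda'}(x)\le(1-h/\alpha)^{-(n-d)}\,C_\lambda\psi_\lambda(x).\tag{1}$$

The set in part 4 contains $0$ and excludes every $\lambda\ge1/|m(x)|$. It is an interval by part 2, and it contains its supremum by (1) with $h\to0$. ∎

Given $\Lambda_0>0$, define $\gamma=w$ at depth $n$. At smaller depths, let $\gamma=1$ on negative states and $\gamma=C_{\Lambda_0}\gamma$ on the others.

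**Lemma 2.** *For $0<J<I$ there are $\delta,n,\Lambda_0$ such that $\mathbb E_{\mathcal D}\log\gamma(X_0)\le-J$ and $\mathbb E_{\mathcal D}\log\psi_\lambda(X_0)\le-J$ for all $\lambda\ge0$.*

*Proof.* Fix $J'\in(J,I)$. All limits under $\mathbb E_{\mathcal D}$ below are decreasing limits of functions bounded above, so monotone convergence applies.

*Small $\lambda$.* Since $I_0\ge I$, we can choose $\delta$ with
$$\mathbb E_{\mathcal D}\log\big(2\delta+\Pr(\theta<2\delta)\big)<-J'.$$
Let $U$ be the event that $w(X_t)>2\delta$ for some $t\ge n_0$. On $\{\theta\ge2\delta\}$ we have $w(X_t)\to\delta$. So for large $n_0$, $\mathbb E_{\mathcal D}\log(2\delta+\Pr(U))<-J'$.

Let $n\ge n_0$. A state with $w\le2\delta$ has $m\ge2\delta-\delta^2>0$, so $\psi_\lambda\le P\psi_\lambda$ there if its depth is less than $n$. Backward induction gives $\psi_\lambda(X_{n_0})\le2\delta+\Pr(U\mid X_{n_0})$. For $\lambda<1$ it follows that

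$$\psi_\lambda(X_0)\le(1-\lambda)^{-n_0}\big(2\delta+\Pr(U)\big).$$

This proves the claim on an interval $[0,\lambda_-]$, where $\lambda_->0$ does not depend on $n$.

*Large $\lambda$.* For $\lambda\ge\Lambda_0$,

$$\psi_\lambda(X_0)\le\gamma(X_0)\le\mathbb E\prod_{t<\min(\sigma,n)}(1+\Lambda_0m_t)^{-1}.$$

The right side decreases to $\varphi_\infty(X_0)$ as $\Lambda_0$ and $n$ grow. So some $\Lambda_0>\lambda_-$ works for all large $n$.

*Intermediate $\lambda$.* Cover $[\lambda_-,\Lambda_0]$ by finitely many intervals $[\lambda'J/J',\lambda']$. Since $\psi_{\lambda'}(X_0)\le\varphi^n_{\lambda'}(X_0)$, for large $n$ all their right endpoints satisfy $\mathbb E_{\mathcal D}\log\psi_{\lambda'}(X_0)\le-J'$. Part 2 of Lemma 1 completes the proof. ∎

**Lemma 3 (Covering).** *Let $K\ge2$. Let $\ell_1,\dots,\ell_K\in\{0,\dots,L\}$, and let $s_1,\dots,s_K$ be nonnegative integers with sum at most $nK$. Put*

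$$r_K=(L+1)\Big(\frac{2nK}{\log K}+\lceil\sqrt K\rceil\Big).$$

*There are at most $r_K$ disjoint intervals in $\{1,\dots,K\}$ such that:*

- *they miss at most $r_K$ indices;*
- *the last element $v$ of each interval minimizes $\ell_v$ over that interval;*
- *the sum of $s_v$ over these last elements is at most $r_K$.*

*Proof.* Let $N(q)=|\{j:s_j>q\}|$, so that $\sum_{q\ge1}N(q)\le nK$. Since $\sum_{q\le\lceil\sqrt K\rceil}1/q\ge\frac12\log K$, some $1\le q\le\lceil\sqrt K\rceil$ satisfies $qN(q)\le2nK/\log K$.

Delete the $N(q)$ indices with $s_j>q$, which leaves at most $N(q)+1$ segments. Cut each segment after the last occurrence of its minimum $\ell_j$, and repeat on the remainder. The minima strictly increase, so each segment yields at most $L+1$ intervals. Every last element has $s_v\le q$, and $q(L+1)(N(q)+1)\le r_K$. ∎

## C Proof of Theorem 1

Apply Proposition 1 and the strong law of large numbers to countably many $\lambda$ approaching the supremum in $I$. This gives $\liminf_K\frac1K\log F_K\ge-I$.

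The upper bound is trivial for $J\le0$. Fix $0<J<I$ and the parameters of Lemma 2. Let $W$ be the product of $w(X_{i,n})$ over the arms that Policy 1 retires. We show that almost surely

$$\limsup_K\tfrac1K\log\mathbb E W\le-J.\tag{2}$$

Fix $\varepsilon>0$. The policy does not depend on $\varepsilon$.

**Step 1: finitely many potentials.** Choose $\Lambda$ with $1-\Lambda_0/\Lambda\ge e^{-\varepsilon}$, and let $\alpha=\delta(1+\Lambda)^{-n}$. Choose $L$ so that $h=\Lambda/L$ satisfies $h<\alpha$ and $(1-h/\alpha)^n\ge e^{-\varepsilon}$.

The *band* of a negative state is $\min\{L,\lfloor\nu/h\rfloor\}$. Set $(g_\ell,\pi_\ell)=(\psi_{\ell h},\ell h)$ for $0\le\ell<L$, and $(g_L,\pi_L)=(\gamma,\Lambda_0)$. Each $g_\ell$ takes values in $[\alpha,1]$, equals $w$ at depth $n$, and satisfies $\mathbb E_{\mathcal D}\log g_\ell(X_0)\le-J$. At depths less than $n$:

- **(P1)** If $m(x)\ge0$ or $x$ has band at least $\ell$, then $Pg_\ell(x)\le e^\varepsilon(1+\pi_\ell m(x))\,g_\ell(x)$.
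- **(P2)** If $x$ is negative with band at most $\ell$, then $g_\ell(x)\ge e^{-\varepsilon}$.

In (P1) we have $g_\ell(x)=C_{\pi_\ell}g_\ell(x)$, except when $\ell=L$ and $x$ is negative. In that case $|m(x)|\le1/\Lambda$ and $g_L(x)=1$, so the right side is at least $1$.

Property (P2) is immediate for $\ell=L$. For $\ell<L$ we have $\psi_{(\ell+1)h}(x)=1$, and part 3 of Lemma 1 applies.

**Step 2: one interval.** *Period* $j$ consists of the rounds between the admission of $a_j$ and the next admission, or the end of the policy. Let $s_j$ be its length, so that $\sum_js_j\le nK$. At the end of a period, all active arms are negative.

The *level* of a round is the highest band of a negative active arm at its start, or $0$ if there is no such arm. Let $\ell_j$ be the lowest level in period $j$, or $L$ if the period is empty.

Fix an interval $S$ of periods with last element $v$, and a label $\ell\in\{0,\dots,L\}$. Write $s(S)=\sum_{j\in S}s_j$. Let $V$ be the product of $g_\ell$ over the current states of $a_1,\dots,a_v$, including those not yet admitted. Define

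$$G(S,\ell)=\mathbf 1\{\ell_j\ge\ell\text{ for all }j\in S\}\ e^{-\varepsilon s(S)}\ \frac{V\text{ at the end of }S}{V\text{ at the start of }S}.$$

Consider a round in $S$ of level at least $\ell$. If it mixes two arms, both satisfy (P1) and the portfolio has mean zero. If it plays one arm because no active arm is negative, then $\ell=0$ and $\pi_\ell=0$. In both cases $V$ grows by a factor of at most $e^\varepsilon$ in conditional expectation. The level is known before the round, and the number of rounds is bounded. Hence

$$\mathbb E[G(S,\ell)\mid\text{history before }S]\le1.\tag{3}$$

Now consider a run on which $\ell=\ell_v=\min_{j\in S}\ell_j$. We claim that at the end of $S$, all but at most $s_v$ active arms have $g_\ell\ge e^{-\varepsilon}$. For $\ell=L$ this is (P2). For $\ell<L$, period $v$ contains a round of level $\ell$. An active arm that was not pulled in period $v$ was already in its final, negative state in that round. Its band is therefore at most $\ell$, and (P2) proves the claim.

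Arms neither admitted nor pulled during $S$ cancel in $G(S,\ell)$, and at most $|S|+s(S)$ arms remain. Let $W(S)$ be the product of $w$ over the arms retired during $S$. Bounding the starting values of previously admitted arms by $1$ gives

$$W(S)\le G(S,\ell)\ e^{\varepsilon(|S|+2s(S))}\ \alpha^{-s_v}\prod_{i\in S}g_\ell(X_{i,0}).\tag{4}$$

**Step 3: patterns.** A *pattern* is a family of at most $r_K$ disjoint labeled intervals $(S,\ell)$ that misses at most $r_K$ indices. Since $r_K=o(K)$, there are $e^{o(K)}$ patterns. By (3), every fixed pattern satisfies $\mathbb E\prod G(S,\ell)\le1$.

Split the arms into consecutive blocks of size $k$, ignoring a final incomplete block. For each block let
$$b=\max_\ell\sum_{i\in\text{block}}\log g_\ell(X_{i,0})\in[k\log\alpha,0].$$
There are finitely many labels and the summands are bounded. By the law of large numbers, we can therefore fix $k$ with $\mathbb E_{\mathcal D}\,b\le-(J-\varepsilon)k$.

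In any pattern, all but at most $2r_K$ blocks lie inside a single interval. All the logarithms are nonpositive. So almost surely, uniformly over patterns,

$$\sum_{(S,\ell)}\sum_{i\in S}\log g_\ell(X_{i,0})\le\sum_{\text{blocks}}b+2r_Kk\log\frac1\alpha\le-(J-\varepsilon)K+o(K).\tag{5}$$

**Step 4 (final).** On every run, Lemma 3 supplies a pattern whose intervals all satisfy (4), with $\sum s_v\le r_K$. Since $w\le1$, we have $W\le\prod W(S)$. Together with (5), this gives the pointwise bound

$$W\le e^{-JK+(2n+2)\varepsilon K+o(K)}\sum_{\text{patterns}}\ \prod G(S,\ell).$$

Taking expectations and then letting $\varepsilon\to0$ along a sequence proves (2).

Condition on the history at the end of Policy 1. The arms' future rewards are independent across arms. By Observation 1, with probability at least $1-W$ some retired arm has $m_t\ge\delta$ for all $t\ge n$, and hence $\theta\ge\delta$.

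On this event the algorithm never gives up, and in each round it serves the current request with probability at least $\delta/(1+\delta)\ge\delta/2$. If $\mathcal B$ requests every arm infinitely often, the run therefore does not fail. Applying (2) with a slightly larger $J$ gives the stated bounds. ∎

## D Proofs of Theorem 2 and Corollary 1

**Proof of Theorem 2(a).** Policy 1 costs at most $2nK$, and the rounds after giving up cost at most $Te^{-JK}$ in expectation.

In any other round, let $a_j$ be the request and $\Delta=\mathbb E[M-\theta_j\mid\text{history}]$. The portfolio has mean at least $\mu_j$, so the round's conditional regret is at most $\Delta$. The request is served with probability at least $\delta/2$. Hence

$$\Delta\le\frac2\delta\,\mathbb E\big[(M-\theta_j)\mathbf 1\{\text{the request is served}\}\mid\text{history}\big].$$

Given the latent parameters, the rewards reported to $\mathcal B$ are fresh samples. The served requests therefore form an initial segment of a $T$-round run of $\mathcal B$. Since $M-\theta_j\ge0$, summing over rounds gives at most $\frac2\delta R_T(\mathcal B)$. ∎

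**Proof of Theorem 2(b).** Clearly $R_T^{\rm safe}\ge R_T^{\rm free}$. Let $\mathcal L=\inf\mathbb E[M\mathbf 1\{\text{failure}\}]$, where the infimum is over safe algorithms. We first show that $R_T^{\rm safe}\ge T\mathcal L$.

Given a safe algorithm and a round $t$, modify the algorithm from round $t$ on. The modified algorithm picks an arm with the highest posterior mean $\mu^*\ge0$, possibly $a_0$, and pulls it until it becomes negative. It then plays $a_0$. By optional stopping,

$$\mu^*\le\mathbb E[\theta\,\mathbf 1\{\text{the arm never becomes negative}\}\mid\text{history}]\le\mathbb E[M\mathbf 1\{\text{no failure}\}\mid\text{history}].$$

The original algorithm earns at most $\mathbb E\mu^*$ in round $t$, so its regret in that round is at least $\mathcal L$. It remains to show that $\mathcal L\ge e^{-JK}$ for large $K$.

*Case 1: $I<I_0$.* We may assume $J<I_0$. By monotone convergence, some $u>0$ has $\mathbb E_{\mathcal D}\log\Pr(\theta\le u)<-J$. Then $\mathcal L\ge u\,(F_K-\Pr(M\le u))$. Theorem 1 and the strong law give the claim.

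*Case 2: $I=I_0<\infty$ and Assumption 1 holds.* Fix $\varepsilon\in(0,1/2)$, take $N\ge1$ and $u$ from the assumption, and let $N'=\lceil8N/u\rceil$. Put $y_t=\mathbb E[\theta^+\mid X_t]$. Call an arm *uncertain* if
$$\Pr\big(\min_{t\le N'}y_t<\eta\big)\le\varepsilon\Pr(\theta\le0).$$
By part (i) of the assumption, for small $\eta>0$ more than half of the population is uncertain. So at least $K/2$ arms are uncertain for large $K$.

Let $E_i$ be the event that $m_{i,t}\le-u$ for all $t\ge N$ and, if $a_i$ is uncertain, that $\min_{t\le N'}y_{i,t}\ge\eta$. These events are independent, and $\Pr(E_i)\ge(1-2\varepsilon)\Pr(\theta_i\le0)$.

Condition on reward sequences in $\bigcap_iE_i$. Nature still draws arms according to the portfolios, so the running sum of the posterior means of the pulled arms has nonnegative expectation. After $Z$ pulls of arms other than $a_0$, this sum is at most $2KN-uZ$. The expected total number of such pulls is thus at most $2KN/u$.

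With probability at least $1/2$, there are at most $4KN/u$ such pulls. Then the run fails, and some uncertain arm is pulled at most $N'$ times.

Now remove the conditioning. Let $A$ be the event that only finitely many such pulls occur and some arm ends with $y\ge\eta$. This event is determined by the observed history, and on it the posterior mean of $M$ is at least $\eta$. Therefore

$$\mathbb E[M\mathbf 1\{\text{failure}\}]\ge\eta\Pr(A)\ge\frac\eta2(1-2\varepsilon)^K\prod_i\Pr(\theta_i\le0).$$

The strong law and a small enough $\varepsilon$ complete the proof. ∎

**Proof of Corollary 1.** For rewards in a bounded interval, UCB1 pulls an arm with gap $\Delta>0$ an expected $O(1+\Delta^{-2}\log T)$ times [17]. That arm contributes $O(\min\{T\Delta,\Delta^{-1}\log T\})$ to the regret. On positive values, the gap has density at most $H$ for $a_1,\dots,a_K$, and at most $KH$ for $a_0$. Integrating gives $R_T(\mathrm{UCB1})=O(KH\log^2T)$. Now apply Theorem 2. ∎

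## E Proof of Theorem 3

**Arms with prescribed posterior means.** Take a list of integers $c_0,\dots,c_{N-1}$ and a rational $\rho\in(0,1)$. We build an arm whose posterior mean after $t<N$ zero rewards is $sc_t$, for a small scale $s>0$.

With probability $1-\rho$, the arm always pays $0$. For $h=1,\dots,N$ and each sign, with probability $\rho/(2N)\pm sb_h/2$ it has the following reward law: $0$ with probability $2^{-h}$, and $\pm1$ otherwise. The probability of $t$ initial zeros is
$$Z_t=1-\rho+\frac\rho N\sum_h2^{-ht}.$$
Choose $b$ to solve the Vandermonde system

$$\sum_hb_h(1-2^{-h})2^{-ht}=c_tZ_t,\qquad 0\le t<N.$$

Any $s$ with $s\max_h|b_h|\le\rho/N$ gives the desired arm. All numbers have polynomial length.

**The instance.** In 3-Partition, we are given integers $e_1,\dots,e_{3q}\in(B/4,B/2)$ with sum $qB$. We must decide whether they split into $q$ sets of sum $B$, which are necessarily triples. This is NP-hard with unary input [18]. Set

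$$K=3q+2,\quad d=84q^2B(K+3),\quad D=7qd,\quad S=6qBD,$$
$$\xi=2^{-K}/20,\quad \rho=\xi/K,\quad \Gamma=S/\xi,\quad T=10(S+1).$$

Then $e^{-d^2/(2S)}=e^{-(K+3)}\le\xi$. We use the following arms, with a common scale $s\le1/(10\Gamma)$.

- *Item $i$* has a list of $De_i-d$ entries $-1$, then $2De_i$ entries $+1$, then $-\Gamma$.
- The *long arm* has a list of $q$ blocks followed by $\Gamma^2$. Each block has $DB$ entries $+1$ and then $2DB-d$ entries $-1$.
- The *prize* has a static reward $\pm1$ with mean $-s\Gamma$. We regard its entry as $-\Gamma$.

There are at most $S$ entries $\pm1$ in total. The probability that an item or the long arm ever pays a nonzero reward is at most $\xi$.

**If a partition exists.** For block $j$, mix the long arm's $+1$ entries equally with the $DB-3d$ negative unit entries of the $j$-th triple. When the latter are used up, pull the block's remaining $+1$ entries alone. Then mix the triple's $2DB$ positive entries equally with the block's $2DB-d$ negative entries. If anything goes wrong, play $a_0$ forever.

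By Hoeffding's maximal inequality, each of these $2q$ stages runs out of positive entries too early with probability at most $\xi$. After the last block, mix the entry $\Gamma^2$ with the prize. This draws the prize with probability $\Gamma/(\Gamma+1)$.

The prize is therefore revealed within $S+1$ rounds with probability at least $0.9$. Independently, it pays $+1$ with probability at least $0.45$, and then we play it forever. Every round has nonnegative conditional expected reward, so the utility is at least $0.9\cdot0.45\cdot0.9\,T>T/3$.

**If no partition exists.** Fix any safe algorithm. Stop it when one of the following first occurs:

1. an item or the long arm pays a nonzero reward;
2. an entry $-\Gamma$ is pulled;
3. the long arm reaches $\Gamma^2$.

If it is never stopped, all its rewards are zero. So it suffices to bound the probability of stopping by $2^{-K}$.

The first event has probability at most $\xi$. The sum of the pulled entries has nonnegative expectation, is always at most $S$, and is at most $S-\Gamma$ on the second event. That event thus has probability at most $S/\Gamma=\xi$.

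For the third event, let $z_t$ be the entry pulled in round $t$ if it is $\pm1$, and $0$ otherwise. Safety gives $\mathbb E[z_t\mid\text{history}]\ge0$. For $\beta>0$ and any predictable set of rounds, $\exp\big(-\beta\sum z_t-\beta^2\sum z_t^2/2\big)$ is therefore a supermartingale. Taking $\beta=d/S$ shows that $\sum z_t$ ever falls below $-d$ with probability at most $\xi$.

Apply this separately to the rounds in which the long arm shows $+1$ and to those in which it shows $-1$. Suppose that neither sum falls below $-d$ and that the third event occurs. We derive a contradiction.

Let $u^\pm$ and $v^\pm$ count the positive and negative item entries pulled while the long arm shows $\pm1$. At the end of block $j$,

$$u^--v^-\ge j(2DB-d)-d,\qquad v^+-u^+\le jDB+d.\tag{6}$$

Since $u^++u^-\le2qDB$, the first inequality at $j=q$ gives $u^++v^-\le(q+1)d$. This bound also holds at all earlier times.

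Let $A_j$ be the set of items that have finished their $-1$ entries by the end of block $j$, and let $e(A_j)$ be their total size. By (6),

$$2D\,e(A_j)\ge u^-\ge2jDB-(q+1)d,$$
$$D\,e(A_j)-3qd\le v^++v^-\le jDB+(q+2)d.$$

Hence $|e(A_j)-jB|\le(4q+2)d/D<1$, and so $e(A_j)=jB$ for every $j$. The sets $A_j$ are nested, so their successive differences form a valid partition. This is a contradiction.

The probability of stopping is thus at most $4\xi\le2^{-K}$. ∎
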